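# A short proof of the residual properties of surface braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The braid group $B_n(M)$ of a compact connected surface is residually nilpotent exactly when $n\le2$, and residually soluble exactly when $n\le4$. We give one short proof for all surfaces. It uses no presentation of a surface braid group, no splitting of the Fadell–Neuwirth sequence, and no theory of central filtrations. The main step is that a pure braid which dies in every finite $2$-group must lie in the centre of a non-abelian free group.

## 1. Introduction

Let $M$ be a compact connected surface, orientable or not, possibly with boundary. Let $C_n(M)$ be the space of ordered $n$-tuples of distinct points of $M$. The pure and full braid groups are $P_n(M)=\pi_1C_n(M)$ and $B_n(M)=\pi_1(C_n(M)/S_n)$. A group is *residually $2$* if every non-trivial element survives in some quotient that is a finite $2$-group.

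**Theorem.** *Let $n\ge1$.*

1. *$P_n(M)$ is residually $2$. In particular it is residually nilpotent and residually soluble.*
2. *$B_n(M)$ is residually nilpotent if and only if $n\le2$. In that case it is residually $2$.*
3. *$B_n(M)$ is residually soluble if and only if $n\le4$. In that case it is residually a finite soluble group.*

This contains the main results on braid groups of Guaschi and Pereiro [GP, Theorems 1.1, 1.3, 1.4], which concern the torus, the Klein bottle and the closed non-orientable surfaces. Two bounds printed in the February 2018 version of [GP] need correcting.

- In Theorem 1.1, "$n\le5$" is a misprint for the bound $n\le4$ proved in Section 4 there.
- In Theorem 1.4, the bound "$n\le3$" for residual nilpotence of $B_n(\mathbb RP^2)$ must be $n\le2$, as §4 below shows.

### Previous proofs

Part (1) carries the difficulty. For orientable surfaces it follows from [BGG, BB], and the sphere and projective plane are studied in [GG1, GG3]. There are three earlier approaches to the other non-orientable surfaces.

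- **Guaschi and Pereiro** [GP] treat the Klein bottle $\mathbb K$ using a presentation, an explicit section and long commutator calculations. They show that $P_2(\mathbb K)$ is residually $2$ and that $P_n(\mathbb K)$ is residually soluble. For higher genus they quote [BG].
- **Bellingeri and Gervais** [BG] prove (1) for non-orientable $M\ne\mathbb RP^2$. When $M$ has boundary, they embed $P_n(M)$ in a mod $2$ Torelli group. When $M$ is closed, they also use a splitting of $P_n(M)\to\pi_1M$ and their theory of $2$-almost direct products.
- **Darné and Suciu** [DS, §8] give the simplest earlier proof that I know, for $M\ne S^2,\mathbb RP^2$. It avoids computing with presentations. It rests on their theory of filtrations of split extensions, in particular on a generalisation of a theorem of P. Hall, and it treats closed surfaces separately. Their theory also gives results not considered here, such as residual torsion-free nilpotence in the orientable case.

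### What is new

The contribution is the proof. All three approaches above work with split extensions. But the map $P_{n+1}(M)\to P_n(M)$ that forgets a strand need not split. For example, it does not split when $M$ is closed and non-orientable of genus at least $3$ and $n\ge2$ [GG2].

We use instead the fact that its kernel has trivial centre. One induction step then serves for all surfaces, and a count of fixed points in a finite group replaces the filtration theory. Apart from elementary group theory and topology, we quote only two results:

- free groups are residually $2$ [Ro, 6.1.9];
- for a surface $M$ without boundary, the map $C_{n+1}(M)\to C_n(M)$ forgetting the last point is a fibre bundle [FN].

The underlying ideas are classical, and we prove each in the form needed. The fixed-point count is Burnside's argument on coprime automorphisms, and Lemma 1 is close to Paris's results on mod $p$ Torelli groups [Pa]. Using a trivial centre in place of a splitting is familiar from profinite completions [An], including those of configuration spaces of complex hyperbolic curves [MT]. The negative halves of (2) and (3) go back to Gorin and Lin [GL]; see also [DPS].

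The remaining theorem in the introduction of [GP] is a formula for semi-direct products. Our proof does not use it. For completeness, §5 gives its known short proof.

## 2. Two lemmas on groups

We write $[x,y]=xyx^{-1}y^{-1}$. The lower central and derived series of $G$ are $\Gamma_kG$ and $G^{(k)}$, with $\Gamma_1G=G^{(0)}=G$. The subgroup generated by squares is $G^2$, so $G/G^2=H_1(G;\mathbb F_2)$.

Let $R(G)$ be the intersection of the kernels of all homomorphisms from $G$ to finite $2$-groups. Thus $G$ is residually $2$ if and only if $R(G)=1$. Every homomorphism $G\to G'$ maps $R(G)$ into $R(G')$.

**Lemma 1.** *Let $F$ be a finitely generated, residually $2$, normal subgroup of a group $G$. Suppose that conjugation by $g^2$ is trivial on $F/F^2$ for every $g\in G$. Then $R(G)$ centralises $F$.*

*Proof.* Let $x\in G$ and $y\in F$ satisfy $[x,y]\ne1$. We show that $x\notin R(G)$.

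Choose a homomorphism from $F$ to a finite $2$-group $D$ that does not kill $[x,y]$. There are only finitely many homomorphisms $F\to D$. The intersection $K$ of their kernels is characteristic in $F$, and $Q=F/K$ is a finite $2$-group. So $G$ acts on $Q$ by conjugation, and $x$ acts non-trivially. It suffices to show that the image of $G$ in $\operatorname{Aut}Q$ is a $2$-group.

If it is not, it contains an element $\alpha$ of odd prime order $q$. Since $\alpha$ is a power of $\alpha^2$, it acts trivially on $Q/Q^2$. Each coset of $Q^2$ is therefore $\alpha$-invariant. Its size is prime to $q$, so it contains a fixed point. Hence the fixed subgroup $C$ of $\alpha$ satisfies $CQ^2=Q$.

Every maximal subgroup of $Q$ has index $2$, and so contains $Q^2$. Thus $C$ lies in no maximal subgroup. This gives $C=Q$ and $\alpha=1$, a contradiction. ∎

**Lemma 2** (Gruenberg [Gr]). *Let $H$ be a normal subgroup of finite index in $G$. If $G/H$ is a $2$-group, then $R(G)=R(H)$. If $G/H$ is soluble and $R(H)=1$, then $G$ is residually a finite soluble group.*

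*Proof.* Always $R(H)\subseteq R(G)$. Let $x\in G\setminus R(H)$. Choose $K\trianglelefteq H$ of $2$-power index with $x\notin K$; if $x\notin H$, take $K=H$. Let $K_0$ be the intersection of the finitely many $G$-conjugates of $K$. Then $H/K_0$ is a finite $2$-group. So $G/K_0$ is a finite $2$-group in the first case and a finite soluble group in the second, and $x$ survives in it. ∎

## 3. Pure braid groups: proof of (1)

### 3.1. Adding a strand

Assume that $n\ge1$ and $n>\chi(M)$. We show that if $P_n(M)$ is residually $2$, then so is $P_{n+1}(M)$. In this subsection we replace $M$ by its interior, which does not change the braid groups.

Fix a base configuration $(x_1,\dots,x_{n+1})$, and put
$$X=M\setminus\{x_1,\dots,x_n\},\qquad F=\pi_1(X,x_{n+1}).$$
The group $F$ is free of rank $n+1-\chi(M)\ge2$, so its centre is trivial.

The bundle $C_{n+1}(M)\to C_n(M)$ has fibre $X$. As in any fibration, the boundary map $\pi_2C_n(M)\to F$ has central image: it is $F$-equivariant, and $F$ acts trivially on its source. It is therefore trivial, and we obtain the Fadell–Neuwirth sequence
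$$1\longrightarrow F\longrightarrow P_{n+1}(M)\longrightarrow P_n(M)\longrightarrow1 .$$

**Lemma 3.** *For every $g\in P_{n+1}(M)$, conjugation by $g^2$ is trivial on $F/F^2=H_1(X;\mathbb F_2)$.*

*Proof.* Extend a smooth motion of the $n+1$ points representing $g$ to an isotopy $h_t$ of $M$, with $h_0=\mathrm{id}$. Then $h=h_1$ fixes every $x_i$. For a loop $f$ in $X$ based at $x_{n+1}$, the square
$$(s,t)\longmapsto\bigl(h_t(x_1),\dots,h_t(x_n),h_t(f(s))\bigr)$$
shows that $g^{-1}fg=h\circ f$ in $P_{n+1}(M)$. So we must show that $h_*^2=1$ on $H_1(X;\mathbb F_2)$.

The map $h$ acts on the exact sequence
$$H_2(M,X;\mathbb F_2)\xrightarrow{\ \partial\ }H_1(X;\mathbb F_2)\longrightarrow H_1(M;\mathbb F_2).$$
It acts trivially on the right-hand term, because it is isotopic to the identity of $M$. By excision, the left-hand term is a direct sum of copies of $\mathbb F_2$, one for each puncture. Since $h$ preserves each summand, it acts trivially there too.

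Thus $h_*-1$ maps $H_1(X;\mathbb F_2)$ into $\operatorname{im}\partial$ and vanishes on $\operatorname{im}\partial$. Hence $h_*^2-1=(h_*-1)^2=0$. ∎

Now suppose that $R(P_n(M))=1$. Then $R(P_{n+1}(M))$ has trivial image in $P_n(M)$, so it lies in $F$. By Lemmas 1 and 3 it centralises $F$. Since $F$ has trivial centre, $R(P_{n+1}(M))=1$.

### 3.2. Starting the induction

It remains to treat $P_1(M)=\pi_1M$, and the four groups $P_{n+1}(M)$ with $1\le n\le\chi(M)$.

**Surface groups.** That $\pi_1M$ is residually $2$ is classical (compare [Ba]). Here is a proof. By Lemma 2 we may pass to the orientation cover, so assume that $M$ is orientable. If $M$ is a sphere or has boundary, then $\pi_1M$ is free. If $M$ is a torus, then $\pi_1M=\mathbb Z^2$; this also settles the Klein bottle.

In higher genus, cut $M$ along a non-separating circle. The corresponding infinite cyclic cover is a chain of copies of the cut surface. Let $z\in R(\pi_1M)$. Since $R(\mathbb Z)=1$, a loop representing $z$ lifts to a loop $w$ in this cover. By compactness, $w$ lies in a block $W$ of $2^k$ consecutive copies, for some $k$.

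The $2^{k+1}$-fold cyclic cover $M'$ is the union of $W$ and a second copy $W'$, glued along their two boundary circles. By the classification of oriented surfaces, the identity of this common boundary extends to an orientation-reversing homeomorphism $W'\to W$. So $M'$ retracts onto $W$.

Lemma 2 gives $z\in R(\pi_1M')$. Applying the retraction gives $[w]\in R(\pi_1W)$. Since $\pi_1W$ is free, $[w]=1$, and hence $z=1$.

**The four small cases.** Only the disc $D^2$, the sphere and the projective plane have $\chi>0$. We have
$$C_2(D^2)\simeq S^1,\qquad C_2(S^2)\simeq S^2,\qquad C_3(S^2)\cong \mathrm{PGL}_2(\mathbb C)\simeq \mathrm{SO}(3),$$
with fundamental groups $\mathbb Z$, $1$ and $\mathbb Z/2$.

Finally, $C_2(\mathbb RP^2)$ is covered four-fold by the space of linearly independent pairs of unit vectors in $\mathbb R^3$. By Gram–Schmidt this space is homotopy equivalent to $\mathrm{SO}(3)$, so $P_2(\mathbb RP^2)$ has order $8$.

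All four groups are residually $2$. This proves (1). ∎

## 4. Full braid groups: proof of (2) and (3)

Write $B=B_n(M)$. The quotient $B/P_n(M)=S_n$ is a $2$-group for $n\le2$ and is soluble for $n\le4$. So the positive assertions follow from (1) and Lemma 2.

Now let $n\ge3$. The standard half-twists $\sigma_1,\dots,\sigma_{n-1}$ in a disc of $M$ satisfy
$$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad [\sigma_i,\sigma_j]=1\quad(|i-j|\ge2).$$
The first relation can be rewritten as
$$[\sigma_i,\sigma_{i+1}]=\sigma_{i+1}^{-1}\sigma_i. \tag{$*$}$$
So whenever $\sigma_i$ and $\sigma_{i+1}$ commute in a quotient of $B$, they are equal there.

Put $u=\sigma_2^{-1}\sigma_1=[\sigma_1,\sigma_2]$, and let $N$ be the normal closure of $u$ in $B$. Then $N\ne1$, because $u$ maps to a $3$-cycle in $S_n$.

Modulo $[B,N]$ the element $u$ is central. Hence $\sigma_1=\sigma_2u$ commutes with $\sigma_2$ in this quotient, and $u$ is trivial there. Thus $N=[B,N]$, and $N\subseteq\Gamma_kB$ for all $k$. So $B$ is not residually nilpotent.

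Suppose that $n\ge5$, and work modulo $N$. The element $\sigma_2=\sigma_1$ commutes with $\sigma_3$, so $\sigma_3=\sigma_2$ by $(*)$. Then $\sigma_3=\sigma_1$ commutes with $\sigma_4$, so $\sigma_4=\sigma_3$. Therefore $\sigma_1\sigma_4^{-1}$ and $\sigma_2\sigma_4^{-1}$ lie in $N$. Since $\sigma_4$ commutes with $\sigma_1$ and $\sigma_2$ in $B$,
$$u=[\sigma_1,\sigma_2]=[\sigma_1\sigma_4^{-1},\,\sigma_2\sigma_4^{-1}]\in[N,N].$$
Thus $N=[N,N]$, and $N\subseteq B^{(k)}$ for all $k$. So $B$ is not residually soluble. The Theorem is proved. ∎

## 5. Complement: the semi-direct product formula

This section is independent of the rest and claims no novelty. It proves [GP, Theorem 1.2], following Darné's description of the lower central series of a semi-direct product [Da]; see also [DS].

Let $E=H\rtimes_\varphi G$, and regard $H$ and $G$ as subgroups, so that $\varphi(g)(h)h^{-1}=[g,h]$. The subgroups defined in [GP] are $L_1=V_1=H$ and
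$$L_{k+1}=\langle[\Gamma_kG,H],\,[G,L_k],\,[H,L_k]\rangle,\qquad V_{k+1}=\langle[G,V_k],\,[H,V_k]\rangle .$$

**Proposition.** *For all $k\ge1$, the subgroups $L_k$ and $V_k$ are equal and normal in $E$, and*
$$\Gamma_kE=L_k\rtimes\Gamma_kG,\qquad E^{(k-1)}\subseteq V_k\rtimes G^{(k-1)}.$$

*Proof.* The identity $[hg,a]=[h,gag^{-1}][g,a]$ shows inductively that $V_{k+1}=[E,V_k]$, which is normal in $E$ and contained in $H$. The three subgroups lemma gives
$$[\Gamma_{i+1}E,V_j]\subseteq[E,[\Gamma_iE,V_j]]\cdot[\Gamma_iE,V_{j+1}].$$
By induction on $i$, it follows that $[\Gamma_iE,V_j]\subseteq V_{i+j}$ for all $j$. In particular $[\Gamma_kG,H]\subseteq V_{k+1}$, so $L_k=V_k$ for all $k$.

Modulo $V_{k+1}$, the subgroup $V_k$ is central and $\Gamma_kG$ commutes with $H$. Hence, for $h\in H$, $g,g'\in G$, $v,v'\in V_k$ and $\gamma\in\Gamma_kG$,
$$[hg,v\gamma]\equiv[g,\gamma],\qquad [vg,v'g']\equiv[g,g']\pmod{V_{k+1}}.$$
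Induction on $k$ now gives $\Gamma_kE\subseteq V_k\,\Gamma_kG$ and $E^{(k-1)}\subseteq V_k\,G^{(k-1)}$. Conversely, $V_k$ and $\Gamma_kG$ both lie in $\Gamma_kE$. The products are semi-direct because $H\cap G=1$. ∎
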